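\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Complex structures on products with an Inoue surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of a single Inoue surface with any even-dimensional sphere is shown to be a
complex manifold. The same surface serves for all connected sums of complex projective
spaces of either orientation and for all non-spin simply connected closed
four-manifolds.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 32Q55, 32J18,
53C15.

\vspace{0.1cm} \noindent {\it Key words: complex structures, products of spheres, Inoue
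surfaces}
\end{abstract}

\maketitle

\section{Introduction}

Problem 52 in the list of S.-T. Yau \cite{Yau} asks whether every closed almost complex
manifold of dimension at least six carries a complex structure. Products with spheres
are among its oldest test cases. H. Hopf \cite{Hopf} and E. Calabi and B. Eckmann
\cite{CaEc} have found complex structures on the products of two odd-dimensional
spheres. Even-dimensional spheres are harder to handle. By a theorem of A. Borel and
J.-P. Serre \cite{BoSe}, $S^{2k}$ is almost complex only for $k=1,3$, and complex
structures on $S^6$ have been announced only in 2026, see \cite{AlCl,En}.

Calabi \cite{Cal} has asked whether the product of $S^4$ with a closed orientable
surface can be complex. M. Gao, Z. Tang and W. Yan \cite{GTY1} have recently given a
positive answer for the torus $T^2$, and have pointed out how little is known about the
products of $S^4$ with other closed manifolds. In \cite{GTY2} they treat many further
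factors, including the compact Lie groups of even dimension. Their method rests on a
degenerating family of complex two-tori and is particular to $S^4$. For $k\geq 4$, the
published examples of complex products $S^{2k}\times P$ known to us require the
dimension of $P$ to grow with $k$. For instance, $S^{2k}\times S^{2k+1}$ is a Brieskorn
manifold \cite{DuKa}, so its product with a circle is complex \cite{BrVa}. The purpose
of this paper is to show that one four-dimensional manifold $P$ works for all $k$.

This manifold is one of the surfaces discovered by M. Inoue \cite{In}, whose
higher-dimensional analogs are due to K. Oeljeklaus and M. Toma \cite{OeTo}. It is a
quotient of the product of the upper half-plane with $\C$, and the covering group acts
on the half-plane by real affine maps. We use this action to pass across the real axis
into the lower half-plane. Gluing half-spaces along their boundary in this manner is a
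familiar device for constructing real affine and projective structures on tori, see D.
Sullivan and W. Thurston \cite{SuTh} and Y. Benoist \cite{Ben}. The manifolds to which
we apply it are holomorphic counterparts of the folded symplectic manifolds studied by
A. Cannas da Silva, V. Guillemin and A. R. Pires \cite{CGP}.

Let $D_+$ and $D_-$ be compact complex manifolds with boundary, each endowed with a
holomorphic flow that leaves it through the boundary, and suppose that the two flows
agree outside their maximal compact invariant sets. The closed manifold $M=D_+\cup D_-$
need not be almost complex, since its two halves are oppositely oriented. We associate
to it a complex manifold $\Omega$ on which the affine group of the real line acts freely
with quotient $M$, and substitute $\Omega$ for the half-plane in Inoue's construction.
Our main result states that this yields a complex structure on $M\times S$, where $S$ is
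the Inoue surface. It settles Yau's problem for the products of $S$ with all
even-dimensional spheres, with all connected sums $p\,\CP^n\,\#\,q\,\overline{\CP}{}^n$,
and with the closed simply connected four-manifolds that are non-spin or have signature
zero. We also show that the only manifold of smaller dimension that could replace $S$
for all even-dimensional spheres is $T^2$. Whether it does is not decided here, and
neither is Yau's problem in general.

\section{Inoue surfaces and folded manifolds}

Denote by $\HH$ the upper half-plane and by $G$ the group of the maps
$z\mapsto e^tz+b$, $t,b\in\R$. We write $(t,b)$ for such a map. The group $G$ acts
simply transitively on $\HH$.

By an {\it Inoue quotient of rank $s$} we shall mean a compact manifold
$$
P=(\HH^s\times\C^m)/\Gamma,
$$
where $\Gamma$ is a subgroup of $G^s\times {\rm Aff}(\C^m)$ acting freely and properly
discontinuously.

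\vspace{0.1cm}

\noindent {\bf Examples}. {\bf 1}. Let $A\in SL(3,\Z)$ have a real eigenvalue
$\lambda>1$ and two non-real eigenvalues $\mu,\bar\mu$. Take a real eigenvector
$(a_1,a_2,a_3)$ for $\lambda$ and an eigenvector $(b_1,b_2,b_3)$ for $\mu$. The vectors
$(a_j,b_j)$ span a lattice $\Lambda$ in $\R\times\C$. Let $\Gamma$ be the group
generated by
\begin{equation}\label{eq Inoue}
(z,\zeta)\mapsto(\lambda z,\mu\zeta),\qquad (z,\zeta)\mapsto(z+a_j,\zeta+b_j),\quad
j=1,2,3.
\end{equation}
By \cite{In}, $\Gamma$ acts freely and properly discontinuously on $\HH\times\C$. The
quotient is a $T^3$-bundle over the circle and contains no compact complex curves. It is
an Inoue quotient of rank $1$. Throughout the paper, an {\it Inoue surface} means a
surface of this type.

\noindent {\bf 2}. Let ${\mathbb K}$ be a number field with $s\geq 1$ real embeddings
and one pair of complex ones. Such fields exist for every $s$. The ring of integers of
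${\mathbb K}$ acts on $\HH^s\times\C$ by translations through these embeddings, and the
totally positive units act by multiplication. The group they generate acts freely and
properly discontinuously, with compact quotient \cite{OeTo}. This Oeljeklaus--Toma
manifold is an Inoue quotient of rank $s$ and real dimension $2s+2$.

\vspace{0.1cm}

The half-planes in an Inoue quotient can be replaced by other complex manifolds.

\begin{lemma}\label{substitution}
Let $P$ be an Inoue quotient of rank $s$ and $M$ a closed manifold. Let $\Omega$ be a
complex manifold on which $G^s$ acts by biholomorphisms. Suppose that there is a
$G^s$-equivariant diffeomorphism $\Theta:\HH^s\times M\to\Omega$, the action on $M$ being
trivial. Then $M\times P$ admits a complex structure.
\end{lemma}

\begin{proof}
As a subgroup of $G^s\times{\rm Aff}(\C^m)$, the group $\Gamma$ acts on
$\Omega\times\C^m$ by biholomorphisms. The map $\Theta\times Id$ identifies this action
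with the action on $(\HH^s\times\C^m)\times M$ that is trivial on $M$. Hence it is free
and properly discontinuous, and $(\Omega\times\C^m)/\Gamma$ is a complex manifold
diffeomorphic to $P\times M$.
\end{proof}

Let $Y$ be a complex manifold and $\varphi_t$, $t\in\R$, a smooth one-parameter group of
biholomorphisms of $Y$. Let $D\subset Y$ be a compact domain with smooth non-empty
boundary. We call $(Y,\varphi,D)$ {\it expanding} if the generator of $\varphi$ points
strictly outwards along $\partial D$ and $Y=\bigcup_t\varphi_t(D)$. In this case we set
$$
K=\bigcap_t\varphi_t(D),\qquad Y^{\circ}=Y\setminus K .
$$
The set $K$ is compact and invariant under the flow.

\begin{lemma}\label{time}
If $(Y,\varphi,D)$ is expanding, the map $(p,t)\mapsto\varphi_t(p)$ is a diffeomorphism
of $\partial D\times\R$ onto $Y^{\circ}$. Let $\tau:Y^{\circ}\to\R$ be the second
component of its inverse. Then for every $c\in\R$ we have
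$\varphi_c(D)=K\cup\{\tau\leq c\}$, and the interior of this set is $K\cup\{\tau<c\}$.
\end{lemma}

\begin{proof}
An orbit can meet $\partial D$ only when it passes from the interior of $D$ to the
exterior, so it meets $\partial D$ at most once. Every orbit meets $D$. Therefore an
orbit either stays in the interior of $D$, in which case it lies in $K$, or crosses
$\partial D$ exactly once. In the latter case it lies in $D$ precisely up to the moment
of crossing. Thus the map in question is a bijection onto $Y^{\circ}$ and
$D=K\cup\{\tau\leq 0\}$. The map is a local diffeomorphism because the flow is
transversal to $\partial D$. The rest follows from $\tau\circ\varphi_c=\tau+c$.
\end{proof}

Let $(Y_{\pm},\varphi,D_{\pm})$ be two expanding triples, and let
$\psi:Y_+^{\circ}\to Y_-^{\circ}$ be a biholomorphism that commutes with the flows and
maps $\partial D_+$ onto $\partial D_-$. We shall call the closed smooth manifold
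$$
M=D_+\cup_{\psi}D_-
$$
a {\it folded manifold}. We orient it by the complex orientation of $D_+$ and the
opposite of the complex orientation of $D_-$. If the two triples coincide and $\psi=Id$,
then $M$ is the double of $D_+$.

\vspace{0.1cm}

\noindent {\bf Example 3}. Let $Y$ be the total space of a holomorphic vector bundle $E$
of positive rank over a compact complex manifold. Let $\varphi_t$ be the multiplication
by $e^t$ and $D$ the unit disc bundle of a Hermitian metric. This triple is expanding,
and the double of $D$ is the sphere bundle of $E\oplus\R$. If the base is a point, we get
$S^{2k}$, where $k$ is the rank of $E$.

\vspace{0.1cm}

\noindent {\bf Example 4}. Let $n\geq 2$ and consider the flow $w\mapsto e^tw$ on
$\C^n$. It lifts to the blow-up of the origin, where it fixes the exceptional divisor
pointwise. Hence it also lifts to the manifold obtained by blowing up any finite set of
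points of this divisor. Denote by $Y_q$ the result of $q\geq 0$ such blow-ups in total,
and by $D_q$ the preimage of the closed unit ball. The triple is expanding and
$Y_q^{\circ}=\C^n\setminus\{0\}$ for every $q$. The domain $D_q$ is the connected sum of
the ball with $q$ copies of $\overline{\CP}{}^n$. Taking $Y_+=Y_q$, $Y_-=Y_p$ and
$\psi=Id$, we see that $p\,\CP^n\,\#\,q\,\overline{\CP}{}^n$ is a folded manifold for
all $p,q\geq 0$.

\vspace{0.1cm}

\noindent {\bf Example 5}. Let $N$ be a smooth complete toric variety and let
$\C^n\subset N$ be the invariant chart centred at a fixed point $o$. The maps
$w\mapsto e^{-t}w$ of this chart belong to the torus, so they extend to $N$. Together
with $Y=N\setminus\{o\}$ and $D=N\setminus\{|w|<1\}$ they form an expanding triple, and
$Y^{\circ}=\C^n\setminus\{0\}$. Therefore $N_+\,\#\,\overline{N}_-$ is a folded manifold
for any two such varieties $N_{\pm}$ of the same dimension.

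\vspace{0.1cm}

\noindent {\bf Example 6}. Let $Y$ be the minimal resolution of $\C^2/\Z_{m+1}$, where
$\Z_{m+1}\subset SL(2,\C)$ and $m\geq 0$. The flow $w\mapsto e^tw$ lifts to $Y$, and the
preimage $D$ of the quotient of the unit ball gives an expanding triple. The domain $D$
has trivial canonical bundle and connected boundary. It retracts onto a chain of $m$
rational curves (onto a point if $m=0$). Hence its double is simply connected and spin,
and has Euler characteristic $2m+2$. Like every double, it has signature zero. So its
intersection form is even, of rank $2m$ and signature zero.

\section{The unfolding space}

Let $M=D_+\cup_{\psi}D_-$ be a folded manifold. We identify $Y_+^{\circ}$ and
$Y_-^{\circ}$ by means of $\psi$ and denote both by $Y^{\circ}$. The two functions
$\tau$ of Lemma~\ref{time} then coincide. Consider the open sets
$$
\Omega_{\pm}=\{(y,z)\in Y_{\pm}\times\C:\ y\in Y^{\circ}\ \mbox{ or }\ \pm\im z>0\}
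\subset Y_{\pm}\times\C .
$$
Each of them contains $Y^{\circ}\times\C$ as an open subset. The {\it unfolding space}
$\Omega$ of $M$ is obtained by gluing $\Omega_+$ and $\Omega_-$ along this subset.

\begin{lemma}\label{Omega}
The space $\Omega$ is a Hausdorff complex manifold, and the formula
\begin{equation}\label{eq action}
(t,b)\cdot(y,z)=(\varphi_t(y),\,e^tz+b)
\end{equation}
defines an action of $G$ on $\Omega$ by biholomorphisms.
\end{lemma}

\begin{proof}
The gluing map is biholomorphic, and $z$ is a well-defined continuous function on
$\Omega$. Two distinct points lying in the same set $\Omega_+$ or $\Omega_-$ can be
separated inside that set. For any other pair, one point belongs to
$K_+\times\{\im z>0\}$ and the other to $K_-\times\{\im z<0\}$, so they are separated by
the sign of $\im z$. Thus $\Omega$ is Hausdorff.

Since $(t,b)\mapsto t$ is a homomorphism $G\to\R$, formula (\ref{eq action}) defines an
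action on $Y_{\pm}\times\C$ by biholomorphisms. It preserves $Y^{\circ}\times\C$ and the
sign of $\im z$, hence also $\Omega_{\pm}$. The two actions agree on $Y^{\circ}\times\C$
because $\psi$ commutes with the flows.
\end{proof}

{\it Notations}. Let $L$ be the real hypersurface $\{\re z=0\}$ of $\Omega$. We write
its points as $(y,x)$, where $z=ix$. Then $\Omega=\R\times L$, the first coordinate
being $\re z$, and $L$ carries the flow
$$
\Phi_t(y,x)=(\varphi_t(y),e^tx).
$$
Fix a smooth function $f:\R\to[0,\infty)$ such that $f=0$ on $(-\infty,-1]$, $f'>0$ on
$(-1,\infty)$, $f(0)=1$ and $f(t)\to\infty$ as $t\to\infty$. Put $\rho=f\circ\tau$ on
$Y^{\circ}$ and $\rho=0$ on $K_{\pm}$. By Lemma~\ref{time}, $\rho$ vanishes on a
neighbourhood of $K_{\pm}$. So it is smooth on $Y_{\pm}$, and $\{\rho\leq 1\}=D_{\pm}$.
Define a smooth function on $L$ by
$$
F(y,x)=\rho(y)+x^2,
$$
and set $M_0=F^{-1}(1)$.

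\begin{lemma}\label{section}
The set $M_0$ is a smooth hypersurface of $L$, and $(t,p)\mapsto\Phi_t(p)$ is a
diffeomorphism of $\R\times M_0$ onto $L$.
\end{lemma}

\begin{proof}
Along an orbit we have
$$
F(\Phi_t(y,x))=
\begin{cases}
f(\tau(y)+t)+e^{2t}x^2 & \mbox{if } y\in Y^{\circ},\\
e^{2t}x^2 & \mbox{if } y\in K_{\pm},
\end{cases}
$$
and in the second case $x\neq 0$ by the definition of $\Omega$. In both cases this
function of $t$ tends to $0$ as $t\to-\infty$ and to $\infty$ as $t\to\infty$. Its
derivative is positive wherever the function itself is positive. Therefore $1$ is a
regular value of $F$, and each orbit meets $M_0$ exactly once and transversally. The map
in question is thus a bijective local diffeomorphism.
\end{proof}

\begin{lemma}\label{double}
The hypersurface $M_0$ is diffeomorphic to $M$.
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{time}, the intersection of $M_0$ with
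$Y^{\circ}\times\R$ is $\partial D_+\times C$, where
$$
C=\{(\tau,x)\in\R^2:\ f(\tau)+x^2=1\}.
$$
The set $C$ is a smooth curve whose two ends are the rays $\{\tau\leq-1,\ x=\pm 1\}$.
The rest of $M_0$ consists of $K_+\times\{1\}$ and $K_-\times\{-1\}$. Each half
$C\cap\{\pm x\geq 0\}$ admits a diffeomorphism onto $(-\infty,0]$ that coincides with
$\tau$ on the corresponding ray. Its product with the identity of $\partial D_+$ extends,
by the projection $(y,x)\mapsto y$, to a diffeomorphism of $M_0\cap\{\pm x\geq 0\}$ onto
$D_{\pm}$. Under these diffeomorphisms, the two halves of $M_0$ are attached to each
other by $\psi$.
\end{proof}

\begin{prop}\label{unfolding}
The unfolding space of a folded manifold $M$ is $G$-equivariantly diffeomorphic to
$\HH\times M$, where $G$ acts trivially on $M$.
\end{prop}

\begin{proof}
By Lemma~\ref{double}, we may take $M=M_0$. Define $\Theta:\HH\times M_0\to\Omega$ by
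$$
\Theta(b+ie^t,(y,x))=(\varphi_t(y),\,b+ie^tx).
$$
Under the splitting $\Omega=\R\times L$ this is the map $(b,t,p)\mapsto(b,\Phi_t(p))$,
which is a diffeomorphism by Lemma~\ref{section}. Moreover $\Theta(g(i),p)=g\cdot p$ for
all $g\in G$ and $p\in M_0$, so $\Theta$ is equivariant.
\end{proof}

\noindent {\bf Example 7}. For $M=S^{2k}$ we have $Y_{\pm}=\C^k$, and $\Omega$ is the
complement in $\C^k\times\C$ of the real line $\{0\}\times\R$. The action is
$(w,z)\mapsto(e^tw,e^tz+b)$. Put $r=(|w|^2+(\im z)^2)^{1/2}$. Then an equivariant
diffeomorphism $\Omega\to\HH\times S^{2k}$ is given explicitly by
$$
(w,z)\mapsto\big(\re z+ir,\ r^{-1}(w,\im z)\big).
$$

\section{The existence theorem}

\begin{tw}\label{Existence}
Let $S$ be an Inoue surface. Then $M\times S$ admits a complex structure for every folded
manifold $M$. More generally, so does $M_1\times\dots\times M_s\times P$ for any folded
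manifolds $M_1,\dots,M_s$ and any Inoue quotient $P$ of rank $s$. Furthermore:
\begin{enumerate}
\item[$(i)$] $S^{2k}\times S$ admits a complex structure for every $k\geq 1$. Every
product of $s$ even-dimensional spheres with one Oeljeklaus--Toma manifold of real
dimension $2s+2$, as in Example {\rm 2}, admits a complex structure.
\item[$(ii)$] $M\times S$ admits a complex structure if $M$ is
$p\,\CP^n\,\#\,q\,\overline{\CP}{}^n$ with $n\geq 2$ and $p,q\geq 0$, if $M$ is
$N_+\,\#\,\overline{N}_-$ with $N_{\pm}$ smooth complete toric varieties, or if $M$ is
the sphere bundle of $E\oplus\R$ with $E$ a holomorphic vector bundle of positive rank
over a compact complex manifold.
\item[$(iii)$] $M\times S$ admits a complex structure if $M$ is a closed simply connected
smooth four-manifold that is non-spin or has signature zero.
\item[$(iv)$] Let $\Sigma$ be a closed connected manifold of dimension less than four. If
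$S^{2k}\times\Sigma$ is almost complex for infinitely many $k$, then $\Sigma=T^2$.
\end{enumerate}
\end{tw}

\begin{proof}
Let $\Omega_j$ be the unfolding space of $M_j$. By Lemma~\ref{Omega}, $G^s$ acts on
$\Omega_1\times\dots\times\Omega_s$ by biholomorphisms. By Proposition~\ref{unfolding},
this product is equivariantly diffeomorphic to
$\HH^s\times M_1\times\dots\times M_s$. Lemma~\ref{substitution} now gives the general
assertion. Statements $(i)$ and $(ii)$ follow from it and Examples 1--5.

\vspace{0.1cm}

$(iii)$~We first find a simply connected folded manifold $M'$ with the same intersection
form as $M$. Suppose that $M$ is not spin, so that its form is odd. An indefinite odd
unimodular form is diagonalizable over $\Z$ \cite{MiHu}, and a definite intersection form
of a closed simply connected smooth four-manifold is diagonalizable by Donaldson's
theorem \cite{Don}. So we can take $M'=p\,\CP^2\,\#\,q\,\overline{\CP}{}^2$. If $M$ is
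spin and has signature zero, its form is even and is determined by its rank $2m$
\cite{MiHu}. In this case we take for $M'$ the double in Example 6.

By a theorem of Wall \cite{Wall}, closed simply connected smooth four-manifolds with
isomorphic intersection forms are $h$-cobordant. Let $W$ be an $h$-cobordism between $M$
and $M'$. The inclusion $M\to W$ is a simple homotopy equivalence, since the Whitehead
group of the trivial group is zero. Its product with the identity of $S$ is again simple
\cite[\S 23]{Coh}. Thus $W\times S$ is an $s$-cobordism of dimension $9$, and the
$s$-cobordism theorem \cite{Ker} shows that $M\times S$ is diffeomorphic to $M'\times S$.
The latter manifold admits a complex structure because $M'$ is folded.

\vspace{0.1cm}

$(iv)$~An almost complex manifold is orientable and has even dimension, so $\Sigma$ is a
point or an orientable surface. The first case is excluded by \cite{BoSe}. Let $\Sigma$
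be a surface and let $T$ be the complex tangent bundle of an almost complex structure on
$S^{2k}\times\Sigma$, $k\geq 2$. By Bott periodicity, in $K$-theory we have
$T=\alpha+\beta\gamma$, where $\alpha,\gamma\in K(\Sigma)$ and the Chern character of
$\beta\in\widetilde K(S^{2k})$ is a generator $u$ of $H^{2k}(S^{2k},\Z)$.

The class $\beta\gamma$ restricts to zero on $\{pt\}\times\Sigma$, so its Chern classes
of positive degree are multiples of $u$. Since $u^2=0$, all their products vanish, and
Newton's formulas give
$$
c(\beta\gamma)=1+(-1)^{k-1}(k-1)!\,u\,{\rm ch}_0(\gamma)+(-1)^{k}k!\,u\,{\rm ch}_1(\gamma).
$$
The classes ${\rm ch}_0(\gamma)$ and ${\rm ch}_1(\gamma)$ are integral, and
$c(\alpha)=1+c_1(\alpha)$. Hence $c_{k+1}(T)$ is divisible by $(k-1)!$. This is the Euler
class, so $(k-1)!$ divides $2\chi(\Sigma)$. If this happens for infinitely many $k$, then
$\chi(\Sigma)=0$.
\end{proof}

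\noindent {\bf Remarks.} {\bf 1}. By Example 7, the complex manifold diffeomorphic to
$S^{2k}\times S$ is
$$
X_k=\big(\C^{k+2}\setminus(\{0\}\times\R\times\C)\big)/\Gamma ,
$$
where, in the notation of (\ref{eq Inoue}), $\Gamma$ is generated by
$$
(w,z,\zeta)\mapsto(\lambda w,\lambda z,\mu\zeta),\qquad
(w,z,\zeta)\mapsto(w,z+a_j,\zeta+b_j),\quad j=1,2,3.
$$
In particular, $X_k$ has a flat holomorphic affine connection. The submanifold $\{w=0\}$
has two components, which are the copies of $S$ over the poles of the sphere. The
projection $S^{2k}\times S\to S$ preserves the complex orientation on one of them and
reverses it on the other. This is how the two oppositely oriented hemispheres fit into
one complex manifold.

\vspace{0.1cm}

\noindent {\bf 2}. Let $A$ be the companion matrix of $x^3-x-1$, a matrix of the type
used by Cappell and Shaneson \cite{CaSh}. Both $A-I$ and $A^{-1}-I$ are invertible over
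$\Z$. Since $\Lambda^2A$ is conjugate to the transpose of $A^{-1}$, the Wang sequence
shows that $S$ has the integral homology of $S^1\times S^3$. Thus, for every $k$, there
is a compact complex manifold with the integral homology of $S^{2k}\times S^1\times S^3$.

\vspace{0.1cm}

\noindent {\bf 3}. The meromorphic functions on $X_k$ are the rational functions of
$[w]\in\CP^{k-1}$, so $X_k$ has algebraic dimension $k-1$. To see this, note first that a
$\Lambda$-invariant holomorphic function on $\HH\times\C$ is constant. Indeed, it is
bounded on each hypersurface $\{\im z=c\}$, whose quotient by $\Lambda$ is compact, so it
does not depend on $\zeta$. It is then invariant under the translations of $z$ by
$\Z a_1+\Z a_2+\Z a_3$. This group is dense in $\R$, being non-zero and stable under
multiplication by $\lambda^{-1}$.

Now lift a non-zero meromorphic function $h$ on $X_k$ to $\C^k\times\HH\times\C$. For a
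generic $v\in\C^k$, the function $g(\sigma,z,\zeta)=h(\sigma v,z,\zeta)$ is meromorphic
and non-zero on $\C\times\HH\times\C$. Let $l$ be its order along $\{\sigma=0\}$ and let
$g_0$ be the restriction of $\sigma^{-l}g$ to this hypersurface. Then $g_0$ is
$\Lambda$-invariant and satisfies $g_0(\lambda z,\mu\zeta)=\lambda^{-l}g_0(z,\zeta)$. Its
divisor descends to $S$ and is therefore empty. So $g_0$ is a non-zero constant and
$l=0$. If $g-g_0$ were not identically zero, the same argument would show that its order
along $\{\sigma=0\}$ is zero, which is false. Hence $g$ is constant, and $h$ depends only
on $[w]$.

\begin{thebibliography}{99}

\bibitem{Ben} Y. Benoist, {\it Tores affines}, Contemp. Math. {\bf 262} (2000), 1--37.

\bibitem{BoSe} A. Borel, J.-P. Serre, {\it Groupes de Lie et puissances r\'eduites de
Steenrod}, Amer. J. Math. {\bf 75} (1953), 409--448.

\bibitem{BrVa} E. Brieskorn, A. Van de Ven, {\it Some complex structures on products of
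homotopy spheres}, Topology {\bf 7} (1968), 389--393.

\bibitem{Cal} E. Calabi, {\it Construction and properties of some $6$-dimensional almost
complex manifolds}, Trans. Amer. Math. Soc. {\bf 87} (1958), 407--438.

\bibitem{CaEc} E. Calabi, B. Eckmann, {\it A class of compact, complex manifolds which
are not algebraic}, Ann. of Math. {\bf 58} (1953), 494--500.

\bibitem{CGP} A. Cannas da Silva, V. Guillemin, A. R. Pires, {\it Symplectic origami},
Int. Math. Res. Not. (2011), 4252--4293.

\bibitem{CaSh} S. Cappell, J. Shaneson, {\it There exist inequivalent knots with the same
complement}, Ann. of Math. {\bf 103} (1976), 349--353.

\bibitem{AlCl} Claude, L. Alp\"oge, {\it The $(3,4,\infty)$ modular family of $2$-tori,
completed at its three special points, is a complex structure on $S^6$}, preprint, 2026.

\bibitem{Coh} M. M. Cohen, {\it A course in simple-homotopy theory}, Springer, 1973.

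\bibitem{Don} S. K. Donaldson, {\it An application of gauge theory to four-dimensional
topology}, J. Differential Geom. {\bf 18} (1983), 279--315.

\bibitem{DuKa} A. Durfee, L. Kauffman, {\it Periodicity of branched cyclic covers}, Math.
Ann. {\bf 218} (1975), 157--174.

\bibitem{En} P. Engel, {\it Complex structures on $S^6$}, arXiv:2609.38442.

\bibitem{GTY1} M. Gao, Z. Tang, W. Yan, {\it A complex structure on $T^2\times S^4$: the
genus-one case of Calabi's problem}, arXiv:2610.06067.

\bibitem{GTY2} M. Gao, Z. Tang, W. Yan, {\it Complex structures on products with $S^4$},
arXiv:2611.29987.

\bibitem{Hopf} H. Hopf, {\it Zur Topologie der komplexen Mannigfaltigkeiten}, Studies and
Essays Presented to R. Courant, Interscience, 1948, 167--185.

\bibitem{In} M. Inoue, {\it On surfaces of class $VII_0$}, Invent. Math. {\bf 24} (1974),
269--310.

\bibitem{Ker} M. Kervaire, {\it Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment.
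Math. Helv. {\bf 40} (1965), 31--42.

\bibitem{MiHu} J. Milnor, D. Husemoller, {\it Symmetric bilinear forms}, Springer, 1973.

\bibitem{OeTo} K. Oeljeklaus, M. Toma, {\it Non-K\"ahler compact complex manifolds
associated to number fields}, Ann. Inst. Fourier {\bf 55} (2005), 161--171.

\bibitem{SuTh} D. Sullivan, W. Thurston, {\it Manifolds with canonical coordinate charts:
some examples}, Enseign. Math. {\bf 29} (1983), 15--25.

\bibitem{Wall} C. T. C. Wall, {\it On simply-connected $4$-manifolds}, J. London Math.
Soc. {\bf 39} (1964), 141--149.

\bibitem{Yau} S.-T. Yau, {\it Open problems in geometry}, Proc. Sympos. Pure Math.
{\bf 54}, Part 1 (1993), 1--28.

\end{thebibliography}

\end{document}
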